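\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}

\title{Inapproximability of the Interleaving Distance for~Morphisms in~Persistent~Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how well the interleaving distance between two morphisms of one-parameter persistence modules can be approximated. For morphisms with $n$ critical values over a finite field, the ratio $2n-2$ is achievable in polynomial time, while every ratio below $n-14$ is NP-hard. A ratio polynomial in the size of the input is NP-hard as well. The lower bounds hold over every field, and for monomorphisms whose domains, codomains, and cokernels have identical barcodes. Thus, unless $\mathrm{P}=\mathrm{NP}$, there is no efficiently computable isometry theorem for morphisms, even up to a constant. As applications, we prove polynomial inapproximability for two-parameter persistence modules, where hardness was known for ratios below $3$, for one-parameter persistence with integer coefficients, and for the homotopy interleaving distance.
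\end{abstract}

\section{Introduction}

The persistent homology of a finite filtration, with coefficients in a field, is described completely by its barcode. This description is also metrically faithful. By the \emph{isometry theorem} \cite{CCGGO,Lesnick,BL}, the interleaving distance $d_I$ of two persistence modules equals the bottleneck distance of their barcodes. In particular, it can be computed in polynomial time.

Often the object of interest is a map. An inclusion of filtrations $L_\bullet\subseteq K_\bullet$ induces a \emph{morphism of persistence modules}
\[
\begin{tikzcd}
\cdots\arrow[r] & H_*(K_1)\arrow[r] & H_*(K_2)\arrow[r] & H_*(K_3)\arrow[r] & \cdots\\
\cdots\arrow[r] & H_*(L_1)\arrow[r]\arrow[u] & H_*(L_2)\arrow[r]\arrow[u] & H_*(L_3)\arrow[r]\arrow[u] & \cdots ,
\end{tikzcd}
\]
and much work has gone into extending the theory of barcodes to such diagrams. Cohen-Steiner et al.~\cite{CEHM} compute the barcodes of the kernel, image, and cokernel. Bauer and Lesnick \cite{BL} derive an \emph{induced matching} from the image. Bauer and Schmahl \cite{BS} introduce \emph{lifespan functors}, which make the dualities of persistent homology natural and lead to a fast algorithm for images \cite{BS2}. Chromatic data analysis uses these barcodes as stable descriptors of the inclusion \cite{CDES,DRZ}.

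All of these barcodes give lower bounds for the interleaving distance between two morphisms. They are not complete invariants, and ladder diagrams as above have infinite representation type once they have five columns \cite{EH}. However, isomorphism of two given morphisms can be tested efficiently, so the difficulty of classification does not rule out an efficient comparison. This leaves a basic question: \emph{is there an isometry theorem for morphisms?} More modestly, does any efficiently computable distance agree with $d_I$ up to a constant factor?

The corresponding question for two-parameter persistence modules is well known. There, $d_I$ is the most discriminative stable distance over prime fields \cite{Lesnick}. Building on \cite{BB}, Bjerkevik, Botnan, and Kerber \cite{BBK} proved that it is NP-hard to approximate within any factor below $3$. They left larger factors open, and we are not aware of a later improvement. Their construction uses staircase-shaped supports and does not apply to ladders.

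We answer both questions in the negative, unless $\mathrm{P}=\mathrm{NP}$. From a 3-CNF formula $\varphi$ and an integer $c\ge2$ we construct, in time polynomial in $|\varphi|$ and $c$, two monomorphisms $f,f'$ of one-parameter persistence modules with
\[
d_I(f,f')=\begin{cases}1&\text{if $\varphi$ is satisfiable,}\\ c&\text{otherwise}\end{cases}
\]
(Theorem~\ref{thm:main}). Their domains, codomains, and cokernels have the same barcodes, so their induced matchings agree too. All bars are bounded, so each lifespan functor acts on them as the identity or as zero.

Since $c$ may grow with the formula, it is NP-hard to approximate $d_I$ within a factor $N^\delta$, where $N$ is the size of the input and $\delta>0$ is an absolute constant. Moreover, $f$ and $f'$ have only $c+14$ critical values, while an elementary rounding algorithm achieves the ratio $2n-2$ for $n$ critical values (Proposition~\ref{prop:upper}). Hence \emph{the optimal polynomial-time approximation ratio is $\Theta(n)$}. We do not determine the constant in this estimate, and we have not tried to optimize $\delta$.

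The construction transfers to other settings. It yields polynomial inapproximability for two-parameter modules (Theorem~\ref{thm:two}). It also shows that the use of field coefficients is essential for comparing ordinary filtrations efficiently. With a single parameter, the interleaving distance of integral homology and the homotopy interleaving distance of Blumberg and Lesnick \cite{BlL} are equally hard to approximate, even when the barcodes agree over every field (Theorem~\ref{thm:int} and Corollary~\ref{cor:homotopy}).

The main new ingredient is a mechanism that keeps interleavings discrete at large scales. We filter the group algebra of a long cycle by the distance from a base point. An interleaving then amounts to a unit which has small support and whose inverse has small support. Such a unit lifts to a unit of a Laurent polynomial ring, so it is a monomial. Its exponent is an integer, and its cost is the size of that integer. As a result, distances to lattices in the maximum norm are realized \emph{exactly} as interleaving distances (Theorem~\ref{thm:lattice}).

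The other ingredients adapt earlier ideas. Encoding many operators by a few operators or subspaces is a classical technique, see \cite{GP}. Forcing interleavings to be invertible by separating births from deaths goes back to \cite{BB,BBK}. Signed superpositions of assignments are a standard tool for lattice problems \cite{ABSS,Dinur}, and Dinur \cite{Dinur} used them to prove almost polynomial hardness in the maximum norm. The encoding by power sums in Section~\ref{sec:tables} follows an idea from the polynomial hardness proof for the closest vector problem announced by OpenAI \cite{OAI}. We prove the version we need in full and use no statement from these works.

\subsubsection*{Outline}
Section~\ref{sec:prelim} fixes definitions. In Section~\ref{sec:distances} we construct morphisms whose distances are governed by a lattice, and in Section~\ref{sec:gap} we encode satisfiability by such lattices. Section~\ref{sec:main} contains the lower and upper bounds for morphisms. The applications follow in Section~\ref{sec:applications}.

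\subsubsection*{Notation and Conventions}
We fix a field $\F$. Vector spaces are finite dimensional. The structure maps of a diagram $M$ indexed by $\R$ are written $M_{t,u}$. For $x\in\Z/m$, we write $|x|$ for the least absolute value of a representative. We set $0^0=1$.

\section{Preliminaries}\label{sec:prelim}

We recall interleavings in Section~\ref{sec:interleavings}. In Section~\ref{sec:filtrations} we introduce an auxiliary distance between filtrations of a vector space.

\subsection{Interleavings}\label{sec:interleavings}

\begin{defi}
Let $M,M'$ be diagrams indexed by $\R$ in some category, and let $\eps\ge0$. An \emph{$\eps$-interleaving} consists of maps $\phi_t\colon M_t\to M'_{t+\eps}$ and $\psi_t\colon M'_t\to M_{t+\eps}$, natural in $t$, such that
\[
\psi_{t+\eps}\phi_t=M_{t,t+2\eps},\qquad \phi_{t+\eps}\psi_t=M'_{t,t+2\eps}.
\]
The \emph{interleaving distance} $d_I(M,M')$ is the infimum of all $\eps$ for which one exists. For diagrams indexed by $\R^2$, the shift is by $(\eps,\eps)$.
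\end{defi}

A morphism $f\colon A\to B$ of persistence modules is a diagram indexed by $\R$ in the category of linear maps. An interleaving of $f$ and $f'\colon A'\to B'$ is therefore a pair of interleavings, one of $A,A'$ and one of $B,B'$, that commute with $f$ and $f'$.

We say that a diagram has \emph{critical values} $t_1<\dots<t_n$ if it is zero on $(-\infty,t_1)$ and constant on each $[t_i,t_{i+1})$ and on $[t_n,\infty)$. The input to an algorithm consists of rational critical values, common to both diagrams, and the matrices of the maps at and between these values. Its length is denoted by $N$. An algorithm has \emph{approximation ratio} $\alpha$ if it returns a number between $d_I$ and $\alpha\, d_I$.

\subsection{Filtrations and Operators}\label{sec:filtrations}

A \emph{filtration} of a vector space $V$ is an increasing, right-continuous family of subspaces $(F_t)_{t\in\R}$ that equals $0$ for small $t$ and $V$ for large $t$. For an integer $c\ge1$, we call $F$ \emph{$c$-short} if all of its jumps lie in $\{0,\dots,c\}$.

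\begin{defi}
An element $g\in\GL(V)$ is an \emph{$\eps$-isomorphism} from $F$ to $F'$ if
\[
gF_t\subseteq F'_{t+\eps}\quad\text{and}\quad g^{-1}F'_t\subseteq F_{t+\eps}\qquad\text{for all }t.
\]
For tuples of filtrations, we require this in each component. Given a finite family $\T$ of operators on $V$, let $d_\T(F,F')$ be the infimum of all $\eps\ge0$ for which some $\eps$-isomorphism from $F$ to $F'$ commutes with every member of $\T$.
\end{defi}

If $F$ and $F'$ are $c$-short, the identity shows that $d_\T(F,F')\le c$.

\section{Morphisms with Prescribed Distances}\label{sec:distances}

In Section~\ref{sec:mono} we realize $d_\T$ as an interleaving distance of monomorphisms. In Section~\ref{sec:lattice} we choose operators for which $d_\T$ measures the distance to a lattice.

\subsection{From Operators to Monomorphisms}\label{sec:mono}

Fix operators $\T=(T_1,\dots,T_s)$ on $V$ and an integer $c\ge1$, and put $L=4c$. On $W=V^s$, define $S_1=\id$ and
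\begin{align*}
S_2(v_1,\dots,v_s)&=(v_2,\dots,v_s,0),\\
S_3(v_1,\dots,v_s)&=(0,v_1,\dots,v_{s-1}),\\
S_4(v_1,\dots,v_s)&=(T_1v_1,\dots,T_sv_s).
\end{align*}
Let $U=W^6$, write $U_{[i,j]}$ for the sum of the summands $i,\dots,j$, and set
\[
K=\{(v,w,v+S_1w,v+S_2w,v+S_3w,v+S_4w)\mid v,w\in W\}\subseteq U.
\]
For a $c$-short filtration $F$ of $V$, we define three filtrations of $U$:
\begin{align*}
X^F_t&=\begin{cases}(F_t)^s\subseteq U_{[1,1]}&t<L,\\ U_{[1,i+1]}&iL\le t<(i+1)L,\ 1\le i\le4,\\ U&t\ge5L,\end{cases}\\
Y_t&=\begin{cases}0&t<6L,\\ U_{[12-i,6]}&iL\le t<(i+1)L,\ 6\le i\le10,\\ U&t\ge11L,\end{cases}
\qquad
Z_t=\begin{cases}0&t<12L,\\ K&12L\le t<13L,\\ U&t\ge13L.\end{cases}
\end{align*}

\begin{lem}\label{lem:triple}
Let $F,F'$ be $c$-short and $0\le\eps\le c$. The $\eps$-isomorphisms from $(X^F,Y,Z)$ to $(X^{F'},Y,Z)$ are exactly the maps $g_0^{\oplus 6s}$, where $g_0$ is an $\eps$-isomorphism from $F$ to $F'$ that commutes with $\T$.
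\end{lem}
\begin{proof}
Let $g$ be an $\eps$-isomorphism of the triples. Each of the subspaces $U_{[1,i]}$, $U_{[i,6]}$, and $K$ is the value of the corresponding filtration, in both triples, on a common interval of length greater than $\eps$. Hence $g$ preserves these subspaces. It then preserves $U_{[i,i]}=U_{[1,i]}\cap U_{[i,6]}$, so $g=g_1\oplus\dots\oplus g_6$.

Invariance of $K$ means that
\[
g_{2+i}(v+S_iw)=g_1v+S_ig_2w\qquad(v,w\in W,\ 1\le i\le4).
\]
Taking $w=0$ gives $g_{2+i}=g_1$. Taking $v=0$ gives $g_1S_i=S_ig_2$. The case $i=1$ shows $g_2=g_1$, so $g_1$ commutes with all $S_i$.

The product $S_3^{i-1}S_2^{s-1}S_3^{s-j}$ is the block matrix unit in position $(i,j)$. As $g_1$ commutes with all of these, we have $g_1=g_0^{\oplus s}$. Commuting with $S_4$ says that $g_0$ commutes with $\T$. Finally, $t+\eps<L$ for $t\le c$, so the conditions on $X^F$ and $X^{F'}$ say that $g_0$ is an $\eps$-isomorphism from $F$ to $F'$. The converse is immediate, since $g_0^{\oplus6s}$ preserves $K$ and all $U_{[i,j]}$.
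\end{proof}

We have $Z_t\subseteq Y_t\subseteq X^F_t$ for all $t$, so we obtain a monomorphism of persistence modules
\[
f_F\colon Y/Z\hookrightarrow X^F/Z .
\]
It has the $c+14$ critical values $0,1,\dots,c$ and $L,2L,\dots,13L$, and all of its bars are bounded.

\begin{prop}\label{prop:mono}
For $c$-short filtrations $F,F'$ we have $d_I(f_F,f_{F'})=d_\T(F,F')$. If $\dim F_t=\dim F'_t$ for all $t$, then the domains, codomains, and cokernels of $f_F$ and $f_{F'}$ have the same barcodes.
\end{prop}
\begin{proof}
An $\eps$-isomorphism of the triples and its inverse induce an $\eps$-interleaving of $f_F$ and $f_{F'}$. By Lemma~\ref{lem:triple}, it follows that $d_I\le d_\T\le c$.

Conversely, let $(\phi,\psi)$ be an $\eps$-interleaving with $\eps\le c$. On $[11L,12L)$, all four modules are constant with value $U$, and both morphisms are the identity. Put $t_0=11L+c$, so that $t_0+2\eps<12L$. The components of $\phi_{t_0}$ on the domain and the codomain are then the same map $g\colon U\to U$. Likewise $\psi_{t_0}$ is a single map, and by naturality it equals $\psi_{t_0+\eps}$. The same holds for $\phi_{t_0+\eps}$, so the interleaving identities give $\psi_{t_0}=g^{-1}$.

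For $t\le t_0$, the subspaces $X^F_t$ and $Y_t$ are the images of the structure maps from $t$ to $t_0$. Naturality gives $gX^F_t\subseteq X^{F'}_{t+\eps}$ and $gY_t\subseteq Y_{t+\eps}$. For $t\ge t_0$, the subspace $Z_t$ is the kernel of the structure map from $t_0$ to $t$, so $gZ_t\subseteq Z_{t+\eps}$. For all other $t$ these inclusions are trivial. The same reasoning applies to $g^{-1}$. Thus $g$ is an $\eps$-isomorphism of the triples, and Lemma~\ref{lem:triple} gives $d_\T(F,F')\le\eps$.

A barcode is determined by the ranks of the structure maps. The domain does not depend on $F$. For the codomain and the cokernel, the ranks from $t$ to $u\ge t$ are
\[
\dim X^F_t-\dim(X^F_t\cap Z_u)\qquad\text{and}\qquad\dim X^F_t-\dim(X^F_t\cap Y_u).
\]
They can depend on $F$ only for $t<c$, where $X^F_t\subseteq U_{[1,1]}$. Each of $Y_u$ and $Z_u$ either equals $U$ or meets $U_{[1,1]}$ trivially. So these ranks are $0$ or $s\dim F_t$.
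\end{proof}

\subsection{From Lattices to Operators}\label{sec:lattice}

\begin{defi}
An \emph{additive system} consists of a finite set $I$ of variables, a positive integer weight $w_i$ for each $i\in I$, and a finite set of equations of the form $z_i+z_j=z_l$. The indices $i,j,l$ need not be distinct. For a modulus $m$, we write $\Lambda\subseteq(\Z/m)^I$ for the group of solutions, and we set
\[
\|z\|=\max_{i\in I}\,\bigl\lceil |z_i|/w_i\bigr\rceil\qquad\text{for }z\in(\Z/m)^I .
\]
\end{defi}

\begin{thm}\label{thm:lattice}
Consider an additive system, an integer $c\ge1$, and a modulus $m>4c\max_iw_i$. There are monomorphisms $f_a$, indexed by $a\in(\Z/m)^I$, such that
\[
d_I(f_a,f_{a'})=\min\Bigl\{c,\ \min_{z\in\Lambda}\|a+z-a'\|\Bigr\}.
\]
They share a set of $c+14$ critical values, and the barcodes of their domains, codomains, and cokernels do not depend on $a$. Each $f_a$ is given by matrices with entries in $\{0,\pm1\}$ that do not depend on $\F$ and can be computed in time polynomial in $m$ and the size of the system.
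\end{thm}
\begin{proof}
We write $[x]$ for the basis element of a group algebra given by a group element $x$. Let $V$ be the direct sum of the group algebras
\[
V_i=\F[\Z/m]\quad\text{for each variable $i$},\qquad V_e=\F[(\Z/m)^2]\quad\text{for each equation $e$}.
\]
Let $\T$ consist of the following operators, each extended by zero to $V$:
\begin{enumerate}
\item the identity of each summand;
\item multiplication by $[1]$ on each $V_i$, and by $[(1,0)]$ and $[(0,1)]$ on each $V_e$;
\item for each equation $e$ of the form $z_i+z_j=z_l$, the three algebra homomorphisms from $V_e$ to $V_i$, $V_j$, $V_l$ that send $[(x,y)]$ to $[x]$, $[y]$, $[x+y]$, respectively.
\end{enumerate}
An automorphism of $V$ commutes with the operators in (1) and (2) if and only if it multiplies each summand by a unit, say $u_i$ or $u_e$. It also commutes with those in (3) if and only if the three homomorphisms send $u_e$ to $u_i$, $u_j$, $u_l$.

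Given $a$, assign to the basis elements $[x]\in V_i$ and $[(x,y)]\in V_e$ the levels
\[
\min\Bigl\{c,\Bigl\lceil\tfrac{|x-a_i|}{w_i}\Bigr\rceil\Bigr\}
\qquad\text{and}\qquad
\min\Bigl\{c,\max\Bigl\{\Bigl\lceil\tfrac{|x-a_i|}{w_i}\Bigr\rceil,\Bigl\lceil\tfrac{|y-a_j|}{w_j}\Bigr\rceil\Bigr\}\Bigr\}.
\]
Let $F^a_t$ be spanned by the basis elements of level at most $t$. This filtration is $c$-short, and its dimensions do not depend on $a$. We set $f_a=f_{F^a}$. By Proposition~\ref{prop:mono}, it suffices to prove the distance formula for $d_\T(F^a,F^{a'})$.

For $z\in\Lambda$, take $u_i=[z_i]$ and $u_e=[(z_i,z_j)]$. The resulting automorphism commutes with $\T$ and permutes the basis. By the triangle inequality, the level of a basis element for $a$ and the level of its image for $a'$ differ by at most $\|a+z-a'\|$. Together with $d_\T\le c$, this proves the upper bound.

For the lower bound, suppose that units $u_i,u_e$ define an $\eps$-isomorphism commuting with $\T$, where $\eps<c$. Since $[a_i]\in F^a_0$ and $[a'_i]\in F^{a'}_0$, we have $u_i[a_i]\in F^{a'}_\eps$ and $u_i^{-1}[a'_i]\in F^a_\eps$. Therefore the two elements
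\[
u_i[a_i-a'_i]\qquad\text{and}\qquad u_i^{-1}[a'_i-a_i]
\]
are supported on $\{x:\lceil|x|/w_i\rceil\le\eps\}$, and they are inverse to each other. Lift both to Laurent polynomials with exponents in $[-cw_i,cw_i]$. Their product has exponents in $[-2cw_i,2cw_i]$, and these integers are distinct modulo $m$. So the product equals $1$ already in the Laurent polynomial ring, whose units are the nonzero multiples of monomials. It follows that $u_i$ is a multiple of some $[z_i]$, and that
\[
\bigl\lceil|a_i+z_i-a'_i|/w_i\bigr\rceil\le\eps .
\]
The same argument with Laurent polynomials in two variables shows that $u_e$ is a multiple of some $[(x,y)]$. Compatibility with (3) forces $x=z_i$, $y=z_j$, and $x+y=z_l$. Hence $z\in\Lambda$ and $\|a+z-a'\|\le\eps$.

It remains to describe the matrices. The operators in $\T$ have entries in $\{0,1\}$, and $X^{F^a}_t$ and $Y_t$ are coordinate subspaces. We identify $U/K$ with $W^4$ by sending $(v,w,y_1,\dots,y_4)$ to $(y_i-v-S_iw)_{i}$. This map has entries in $\{0,\pm1\}$. The number of operators and the dimension of $U$ are polynomially bounded.
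\end{proof}

Before turning to complexity, we record how much these barcodes fail to see.

\begin{cor}
Every finite metric space with integer distances embeds isometrically into a set of monomorphisms whose domains, codomains, and cokernels all have the same barcodes.
\end{cor}
\begin{proof}
Let $(I,d)$ have diameter at most $c$. Use weights $1$ and the equations $z_i+z_i=z_i$, so that $\Lambda=0$. Send $p\in I$ to $f_a$ with $a_i=d(p,i)$, and note that $\max_i|d(p,i)-d(p',i)|=d(p,p')$.
\end{proof}

\section{Satisfiability and Additive Systems}\label{sec:gap}

We now encode a formula by an additive system. In Section~\ref{sec:tables} we construct linear equations over a prime field whose sparse solutions yield satisfying assignments. In Section~\ref{sec:bounded} we enforce sparsity by bounds in the maximum norm.

\subsection{Sparse Tables}\label{sec:tables}

Let $\varphi$ be a 3-CNF formula with nonempty clauses in the variables $1,\dots,\nu$, and let $k\ge1$. Put $r=\nu k^2+9k$, and let $q$ be the least prime greater than $\nu+(k+1)\nu r$. The set $P=\F_q\setminus\{1,\dots,\nu\}$ then satisfies
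\begin{equation}\label{eq:points}
|P|>(k+1)\nu r\ge(\nu+1)r .
\end{equation}

A \emph{type} $\tau$ is either the symbol $0$ or a pair $(\gamma,\beta)$, where $\gamma$ is a clause and $\beta$ is a $\{0,1\}$-assignment to the variables of $\gamma$ that satisfies it. We introduce unknowns $x_\tau(p,v)\in\F_q$ for all types $\tau$, all $p\in P$, and all $v\in\F_q$. The vector $x_\tau(p,\cdot)$ is called a \emph{table}. We impose the following conditions.
\begin{enumerate}
\item[(T1)] $\sum_vx_0(p,v)=1$ for every $p\in P$.
\item[(T2)] $x_0=\sum_\beta x_{(\gamma,\beta)}$ for every clause $\gamma$.
\item[(T3)] For every $\tau$ and $0\le j\le r$, the function $p\mapsto\sum_vx_\tau(p,v)\,v^j$ on $P$ is given by a polynomial $\mu_{\tau,j}$ of degree at most $\nu j$.
\item[(T4)] For every $\tau=(\gamma,\beta)$, every variable $i$ of $\gamma$, and $0\le j\le r$, the function
\[
p\mapsto\sum_vx_\tau(p,v)\Bigl(\frac{v-\beta_i}{p-i}\Bigr)^j
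\]
on $P$ is given by a polynomial $\eta_{\tau,i,j}$ of degree at most $\nu j$.
\end{enumerate}
By interpolation, these conditions form a system of linear equations over $\F_q$ that can be written down in time polynomial in $|\varphi|$ and $k$.

\begin{prop}\label{prop:tables}
If $\varphi$ is satisfiable, there is a solution in which every table is zero or a standard basis vector. If there is a solution in which every table has at most $k$ nonzero entries, then $\varphi$ is satisfiable.
\end{prop}
\begin{proof}
Given a satisfying assignment $\sigma$, choose a polynomial $Q$ of degree less than $\nu$ with $Q(i)=\sigma_i$ for all $i$. Let $x_0(p,\cdot)$ be the indicator of $Q(p)$. Set $x_{(\gamma,\beta)}=x_0$ if $\beta$ is the restriction of $\sigma$, and $x_{(\gamma,\beta)}=0$ otherwise. All conditions hold, the last one because $(Q(\xi)-\sigma_i)/(\xi-i)$ is a polynomial in $\xi$.

Now consider a solution whose tables have at most $k$ nonzero entries. Let $R=\F_q[\xi]$ and $E=\F_q(\xi)$. For each type, define an $E$-linear functional $\ell_\tau$ on the polynomials in $E[y]$ of degree at most $r$ by $\ell_\tau(y^j)=\mu_{\tau,j}$.

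\emph{Step 1: A recurrence for each type.}
Fix $\tau$, and let $h\le k$ be the largest number of nonzero entries of a table $x_\tau(p,\cdot)$. Put
\[
D=\det(\mu_{\tau,a+b})_{0\le a,b<h},
\]
with $D=1$ if $h=0$. At a point $p$ attaining the maximum, $D(p)$ is the product of the nonzero entries of the table and the square of a nonzero Vandermonde determinant. Hence $D\ne0$. There is thus a unique monic $G_\tau\in E[y]$ of degree $h$ with $\ell_\tau(y^aG_\tau)=0$ for $0\le a<h$.

For $h\le j\le r-h$, consider the minor of the matrix $(\mu_{\tau,a+b})$ with rows $0,\dots,h-1,j$ and columns $0,\dots,h$. A column operation shows that it equals $D\cdot\ell_\tau(y^jG_\tau)$. It is a polynomial of degree at most $(k+1)\nu r$. It vanishes at every $p\in P$, since the evaluated matrix is a sum of at most $h$ matrices of rank one. By \eqref{eq:points} the minor is zero. We conclude:
\begin{equation}\label{eq:recurrence}
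\ell_\tau\text{ vanishes on all multiples of $G_\tau$ of degree at most $r$.}
\end{equation}
Conversely, suppose that $\deg G\le r-k$ and $\ell_\tau(y^aG)=0$ for $0\le a<k$. By \eqref{eq:recurrence}, the remainder of $G$ modulo $G_\tau$ satisfies the same equations. Since $D\ne0$, the remainder is zero, so $G_\tau$ divides $G$.

\emph{Step 2: Specialization.}
Let $\tau=(\gamma,\beta)$ and let $i$ be a variable of $\gamma$. We claim that
\begin{equation}\label{eq:special}
G_\tau\in R[y]\qquad\text{and}\qquad G_\tau|_{\xi=i}=(y-\beta_i)^h .
\end{equation}
We may assume $h\ge1$. Put $\tilde y=(y-\beta_i)/(\xi-i)$ and abbreviate $\eta_j=\eta_{\tau,i,j}$. The polynomials $(\xi-i)^j\eta_j$ and $\ell_\tau((y-\beta_i)^j)$ have degree at most $(\nu+1)r$ and agree on $P$. Hence $\ell_\tau(\tilde y^j)=\eta_j\in R$ for $0\le j\le r$.

Write $G_\tau=(\xi-i)^h\tilde G(\tilde y)$ with $\tilde G$ monic of degree $h$, and let $C$ be the companion matrix of $\tilde G$. By \eqref{eq:recurrence}, the vectors
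\[
b_j=(\eta_j,\dots,\eta_{j+h-1})\in R^h\qquad(0\le j\le r-h+1)
\]
satisfy $b_{j+1}=Cb_j$. The determinant of $b_0,\dots,b_{h-1}$ is the Gram determinant of the form $(H,H')\mapsto\ell_\tau(HH')$ in the basis $1,\tilde y,\dots,\tilde y^{h-1}$. It is nonzero because $D\ne0$, and its degree is at most $\nu h(h-1)\le\nu k^2$.

Let $M_j=Rb_0+\dots+Rb_j$. The degree bound says that $\dim_{\F_q}R^h/M_{h-1}\le\nu k^2$. So the chain
\[
M_{h-1}\subseteq M_h\subseteq\dots\subseteq M_{h+\nu k^2},
\]
which is defined by our choice of $r$, contains an equality $M_j=M_{j+1}$. Then $CM_j\subseteq M_j$. As $M_j$ is a free $R$-module of rank $h$, the characteristic polynomial $\tilde G$ of $C$ has coefficients in $R$. Expanding $(\xi-i)^h\tilde G(\tilde y)$ now gives \eqref{eq:special}.

\emph{Step 3: A common factor.}
By (T1), the polynomial $G_0$ has positive degree. Fix a monic irreducible factor $G^*$ of $G_0$ in $E[y]$. For a clause $\gamma$, the product $G=\prod_\beta G_{(\gamma,\beta)}$ has degree at most $8k\le r-k$. By (T2) we have $\ell_0=\sum_\beta\ell_{(\gamma,\beta)}$, so \eqref{eq:recurrence} gives $\ell_0(y^aG)=0$ for $a<k$. By Step 1, $G_0$ divides $G$. Hence $G^*$ divides $G_{(\gamma,\beta)}$ for some $\beta=\beta^\gamma$.

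By \eqref{eq:special} and Gauss's lemma, $G^*$ lies in $R[y]$, and the divisibility holds there. For each variable $i$ of $\gamma$, we obtain
\[
G^*|_{\xi=i}=(y-\beta^\gamma_i)^{\deg G^*}.
\]
The left side does not depend on $\gamma$. So the assignments $\beta^\gamma$ agree on shared variables, and together they satisfy $\varphi$.
\end{proof}

\subsection{Bounded Solutions}\label{sec:bounded}

\begin{prop}\label{prop:additive}
Given a 3-CNF formula $\varphi$ and an integer $c\ge1$, one can compute in time polynomial in $|\varphi|$ and $c$ an additive system with polynomially bounded weights and a distinguished variable $z_0$ of weight $1$, such that the following hold.
\begin{enumerate}
\item If $\varphi$ is satisfiable, there is an integer solution with $z_0=1$ and $|z_i|\le w_i$ for all $i$.
\item If there is an integer solution with $z_0=1$ and $|z_i|\le cw_i$ for all $i$, then $\varphi$ is satisfiable.
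\end{enumerate}
\end{prop}
\begin{proof}
Take the system of Section~\ref{sec:tables} with $k=c^2$, and regard its unknowns as integer variables of weight $1$. Each of its equations is a congruence $\sum_ia_ix_i\equiv b\pmod q$ with $0\le a_i,b<q$. Replace it by
\[
\sum_ia_ix_i=bz_0+qx',
\]
where $x'$ is a new variable whose weight is one more than the number of table entries.

Let $q'$ be the least power of two with $q'\ge q$, and let $H$ consist of $q$ columns of the Sylvester--Hadamard matrix of order $q'$. Its entries are $\pm1$, and $H^{\mathsf T}H=q'\id$. For every table $x$, add $q'$ variables of weight $1$, together with equations stating that they are the coordinates of $Hx$.

If $x$ is zero or a standard basis vector, then $\|Hx\|_\infty\le1$. Conversely, $\|Hx\|_\infty\le c$ implies
\[
q'\|x\|_2^2=\|Hx\|_2^2\le q'c^2,
\]
so the integer vector $x$ has at most $c^2$ nonzero entries. By Proposition~\ref{prop:tables}, the linear system obtained so far has properties (1) and (2).

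It remains to put the equations into the required form. Their coefficients are polynomially bounded, so each can be written as an equality between two polynomially long sums of variables, with repetitions. Add a variable $o$ of weight $1$ with the equation $o+o=o$, and use it to pad each sum to at least two terms. Introduce a variable for every partial sum, using a single variable for the two totals. Give these new variables the sum of the weights of all terms in their equation. Every solution within the weights extends to a solution within the weights, and every new solution restricts to an old one.
\end{proof}

\section{Approximating the Distance between Morphisms}\label{sec:main}

We combine the two constructions in Section~\ref{sec:lower}. In Section~\ref{sec:upper} we show that the resulting bound has the correct order.

\subsection{The Lower Bound}\label{sec:lower}

\begin{thm}\label{thm:main}
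Given a 3-CNF formula $\varphi$ and an integer $c\ge2$, one can compute in time polynomial in $|\varphi|$ and $c$ matrices with entries in $\{0,\pm1\}$ that describe, over every field, two monomorphisms $f,f'$ of persistence modules with the following properties.
\begin{enumerate}
\item They share a set of $c+14$ integer critical values.
\item Their domains, codomains, and cokernels have the same barcodes.
\item If $\varphi$ is satisfiable, then $d_I(f,f')=1$. Otherwise $d_I(f,f')=c$.
\end{enumerate}
\end{thm}
\begin{proof}
Take the system of Proposition~\ref{prop:additive}, and let $m$ be the least prime greater than $4c\max_iw_i$. By Gaussian elimination, look for a solution $a$ modulo $m$ with $a_0=1$.

Suppose first that $a$ exists. Add the equation $z_0+z_0=z_0$, and let $\Lambda$ be the solution group of the enlarged system modulo $m$. The coset $a+\Lambda$ consists of all solutions of the original system modulo $m$ with $z_0=1$. Apply Theorem~\ref{thm:lattice} to the enlarged system, and put $f=f_a$ and $f'=f_0$. Then (1) and (2) hold, and
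\[
d_I(f,f')=\min\Bigl\{c,\ \min_{z\in a+\Lambda}\|z\|\Bigr\}.
\]
Every $z\in a+\Lambda$ has $\|z\|\ge1$, since $z_0=1$. If $\varphi$ is satisfiable, Proposition~\ref{prop:additive} provides one with $\|z\|=1$.

Conversely, let $z\in a+\Lambda$ have $\|z\|\le c$, and lift its coordinates to integers with $|z_i|\le cw_i$. In each equation, $z_i+z_j-z_l$ is divisible by $m$ and has absolute value at most $3c\max_iw_i<m$. So the lift is an integer solution with $z_0=1$, and $\varphi$ is satisfiable. This proves (3).

If $a$ does not exist, then $\varphi$ is unsatisfiable. In that case, apply Theorem~\ref{thm:lattice} to the single equation $z_0+z_0=z_0$ with weight $1$, and output $f_c$ and $f_0$, which have distance $c$.
\end{proof}

\begin{cor}\label{cor:hard}
Over every field, the following problems are NP-hard for pairs of monomorphisms of one-parameter persistence modules:
\begin{enumerate}
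\item for each fixed $n\ge16$, approximating $d_I$ within any ratio less than $n-14$ on inputs with $n$ critical values;
\item approximating $d_I$ within the ratio $N^\delta$, where $\delta>0$ is an absolute constant.
\end{enumerate}
\end{cor}
\begin{proof}
An approximation with ratio less than $c$ distinguishes the two cases of Theorem~\ref{thm:main}. For (1), take $c=n-14$. For (2), take $c=|\varphi|\ge2$. Then $N\le c^{\kappa}$ for an absolute constant $\kappa$, and any $\delta<1/\kappa$ will do.
\end{proof}

\subsection{The Upper Bound}\label{sec:upper}

We use the fact that isomorphism of two finite-dimensional modules over a finite field, given by the matrices of a generating set of the algebra, can be decided in deterministic polynomial time \cite{CIK,BrL}. This applies in particular to finite diagrams of vector spaces. The rounding argument below is elementary and is included for comparison with the lower bound.

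\begin{prop}\label{prop:upper}
Over a finite field, the interleaving distance between two morphisms with $n\ge2$ common critical values can be approximated within the ratio $2n-2$ in polynomial time.
\end{prop}
\begin{proof}
The critical values cut $\R$ into two unbounded and $n-1$ bounded intervals. For $\gamma\ge0$, let $J_\gamma$ be the union of those intervals whose length exceeds $\gamma$. The restrictions of $f$ and $f'$ to $J_\gamma$ amount to finite diagrams, so we can test them for isomorphism.

Suppose that $(\phi,\psi)$ is an $\eps$-interleaving. If one of the intervals in $J_{2\eps}$ begins at $t_i$, then it contains $t_i+2\eps$. So $\phi_{t_i}$ and $\psi_{t_i}$ are mutually inverse isomorphisms between $f_{t_i}$ and $f'_{t_i}$. By naturality, $f$ and $f'$ are isomorphic over $J_{2\eps}$.

Conversely, let $\theta$ be an isomorphism over $J_\gamma$, and put $\eps=(n-1)\gamma$. For $t\in\R$, let $\lambda(t)$ be the least point of $J_\gamma$ with $\lambda(t)\ge t$. The function $\lambda$ is monotone and satisfies $\lambda(t)\le t+\eps$. Define
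\[
\phi_t=f'_{\lambda(t),t+\eps}\circ\theta_{\lambda(t)}\circ f_{t,\lambda(t)},
\]
and define $\psi_t$ in the same way from $\theta^{-1}$. Naturality of $\theta$ shows that this is an $\eps$-interleaving.

Among $0$ and the lengths of the bounded intervals, find the least $\gamma$ for which the restrictions to $J_\gamma$ are isomorphic. If there is none, then $d_I=\infty$. Otherwise, the two implications give $\gamma/2\le d_I\le(n-1)\gamma$, and we return $(n-1)\gamma$.
\end{proof}

\section{Applications}\label{sec:applications}

We transfer the lower bound to two-parameter modules in Section~\ref{sec:two}, and to integer coefficients and homotopy types in Section~\ref{sec:int}. Each construction increases the size of the input only polynomially.

\subsection{Two-Parameter Persistence}\label{sec:two}

\begin{thm}\label{thm:two}
There is a constant $\delta>0$ such that, over every field, it is NP-hard to approximate the interleaving distance between finitely presented two-parameter persistence modules within the ratio $N^\delta$. In particular, every constant ratio is NP-hard.
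\end{thm}
\begin{proof}
Let $f\colon A\to B$ and $f'\colon A'\to B'$ be as in Theorem~\ref{thm:main}, and put $L=4c$. Define
\[
M_{(s,t)}=\begin{cases}0&s<0,\\ A_t&0\le s<L,\\ B_t&s\ge L.\end{cases}
\]
The structure maps in the direction of $s$ are identities within each strip, and they are given by $f$ across $s=L$. Define $M'$ from $f'$ in the same way. These modules are determined by a finite grid, and presentations can be written down in polynomial time.

An $\eps$-interleaving of $f$ and $f'$ gives natural maps $M_{(s,t)}\to M'_{(s,t+\eps)}$ and $M'_{(s,t)}\to M_{(s,t+\eps)}$. Composing them with the structure maps from $s$ to $s+\eps$ yields an $\eps$-interleaving of $M$ and $M'$.

Conversely, consider an $\eps$-interleaving of $M$ and $M'$ with $\eps\le c$. Since $2\eps<L$, its components on the lines $s=0$ and $s=L$ form $\eps$-interleavings of $A,A'$ and of $B,B'$. They commute with $f$ and $f'$ by naturality. As $d_I(f,f')\le c$, we obtain $d_I(M,M')=d_I(f,f')$, and we conclude as in Corollary~\ref{cor:hard}.
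\end{proof}

\subsection{Integer Coefficients and Homotopy Types}\label{sec:int}

\begin{thm}\label{thm:int}
There is a constant $\delta>0$ such that it is NP-hard to approximate within the ratio $N^\delta$ the interleaving distance between two one-parameter diagrams $G,G'$ of finitely generated free abelian groups. This holds even if all structure maps are injective and $G\otimes\mathbb K$ and $G'\otimes\mathbb K$ have the same barcode for every field $\mathbb K$.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:main} over $\F_2$. The two monomorphisms come from triples $(X,Y,Z)$ and $(X',Y,Z)$ of filtrations of $U=\F_2^d$, as in Section~\ref{sec:mono}. For a subspace $S\subseteq U$, let $\widetilde S$ be its preimage in $\Z^d$. Define an increasing family of subgroups of $\Z^d$ by
\[
G_t=\begin{cases}0&t<-L,\\ 4\widetilde X_t&-L\le t<6L,\\ 2\widetilde Y_t&5L\le t<12L,\\ \widetilde Z_t&t\ge11L.\end{cases}
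\]
The formulas agree where their ranges overlap, the common values being $4\Z^d$ and $2\Z^d$. Define $G'$ in the same way from $X'$. Bases of these groups and the matrices of the inclusions can be computed in polynomial time.

Both families eventually equal $\Z^d$. An $\eps$-interleaving is therefore the same as an element $\tilde g\in\GL_d(\Z)$ with $\tilde gG_t\subseteq G'_{t+\eps}$ and $\tilde g^{-1}G'_t\subseteq G_{t+\eps}$ for all $t$. Let $\eps\le c$. The overlaps have length $L>\eps$, so for $t\ge-L$ one of the three formulas covers both $t$ and $t+\eps$. The inclusions thus hold if and only if the reduction of $\tilde g$ modulo $2$ is an $\eps$-isomorphism of the triples.

The group $\GL_d(\F_2)$ is generated by elementary matrices, so each of its elements lifts to $\GL_d(\Z)$. By Lemma~\ref{lem:triple} and Proposition~\ref{prop:mono}, we obtain $d_I(G,G')=d_I(f,f')$. The hardness follows as in Corollary~\ref{cor:hard}.

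If $\mathbb K$ does not have characteristic $2$, both barcodes consist of $d$ copies of $[-L,\infty)$. In characteristic $2$, the rank of the structure map from $t$ to $u$ is the dimension of $(G_t+2G_u)/2G_u$ over $\F_2$. It can depend on $X$ only if $-L\le t<c$, and it then equals
\[
\begin{cases}\dim X_t+d-\dim X_u&u<6L,\\ \dim X_t-\dim(X_t\cap Y_u)&6L\le u<12L,\\ 0&u\ge12L.\end{cases}
\]
These numbers are the same for $X'$, by the proof of Proposition~\ref{prop:mono}.
\end{proof}

The \emph{homotopy interleaving distance} $d_{HI}$ between two diagrams of spaces is the infimum of all $\eps$ for which they are weakly equivalent to $\eps$-interleaved diagrams \cite{BlL}. We use the following theorem of Lanari and Scoccola \cite[Theorem~A]{LS}: if two diagrams of spaces indexed by $\R$ are $\eps$-interleaved as diagrams in the homotopy category, then $d_{HI}\le2\eps$.

\begin{cor}\label{cor:homotopy}
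There is a constant $\delta>0$ such that it is NP-hard to approximate $d_{HI}$ within the ratio $N^\delta$ for one-parameter filtrations of finite cell complexes. This holds for complexes with one vertex and otherwise only cells of dimensions $2$ and $3$, given by their boundary matrices, and for filtrations with the same barcodes over every field.
\end{cor}
\begin{proof}
Realize the successive nonzero groups of $G$ by wedges of $2$-spheres and their inclusions by based maps. The reduced mapping telescope is a filtered complex $\mathcal K$ of the stated kind, which we take to be empty before $-L$. Each nonempty stage is homotopy equivalent to a wedge of $2$-spheres, and $H_2(\mathcal K;\Z)\cong G$. Construct $\mathcal K'$ from $G'$ in the same way. The barcodes agree by Theorem~\ref{thm:int}.

Applying homology gives $d_I(G,G')\le d_{HI}(\mathcal K,\mathcal K')$. Homotopy classes of maps between wedges of $2$-spheres correspond bijectively to homomorphisms on $H_2$. So every interleaving of $G$ and $G'$ lifts to the homotopy category, and the theorem of Lanari and Scoccola gives $d_{HI}(\mathcal K,\mathcal K')\le2d_I(G,G')$. Hence $d_{HI}\le2$ if the formula is satisfiable, and $d_{HI}\ge c$ otherwise. Taking $c=2|\varphi|$ finishes the proof.
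\end{proof}

\begin{thebibliography}{99}
\bibitem{OAI} OpenAI. Announcement of polynomial-factor NP-hardness for the closest vector problem (2026). Cited from memory, for the idea of the encoding only.
\end{thebibliography}

\end{document}
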